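\documentclass[journal,twocolumn]{IEEEtran}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{claim}{Claim}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Limits of Interactive Interference Alignment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider wireless networks with constant channel gains in which all nodes may transmit, listen and relay. Geng, Kannan and Viswanath showed that such interaction lets linear schemes achieve the optimal $K/2$ degrees of freedom (DoF) of the $K$-user interference channel for $K=3,4$, and left large $K$ open. We show that for large $K$ linear schemes cannot achieve $K/2$, or any fixed fraction of it. In almost every network of $N$ full-duplex nodes, with or without reciprocity, every linear scheme has sum DoF $O(N\log\log N/\log N)$, regardless of its block length, number of rounds and unicast traffic pattern. The sum DoF remains $o(N)$ with $N^{o(1)}$ independent frequency bands. For each fixed block length of at least two, we determine the optimal order, which is $\sqrt{K}$. The main step is a rank bound for block-diagonal perturbations of a generic matrix that is uniform in the size of the blocks.
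\end{abstract}

\section{Introduction}

Interference alignment allows each of $K$ interfering users to obtain half of the degrees of freedom (DoF) that it would have alone. Cadambe and Jafar~\cite{CJ08} achieved this with linear schemes, using an unbounded number of independent channel realizations. On a constant single-antenna channel, their approach gives only one DoF in total. The value $K/2$ is still achievable for almost all constant real gains~\cite{Motahari}, but the known codes are nonlinear and depend on arithmetic properties of the gains.

Interaction offers another route. Relaying, feedback and full-duplex operation cannot raise the DoF above $K/2$~\cite{CJ09}, but they can make this value easier to reach. Geng, Kannan and Viswanath~\cite{GKV} found two-slot linear schemes for full-duplex radios that achieve $K/2$ on a constant channel for $K=3$ and $K=4$, with the cost of interaction included. They also raised the question of what linear schemes can achieve in general networks, and gave a numerical test that applies to one block length at a time. Whether interaction lets linear schemes attain $K/2$ for large $K$ remained open. To our knowledge, no upper bound below $K/2$ was known for such schemes.

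The difficulty lies in the block length. With $n$ slots, the nodes control on the order of $Kn^2$ coefficients, while the channel has only on the order of $K^2$ gains. Counting parameters therefore says nothing once $n$ exceeds $\sqrt K$. Cut-set and entropy arguments that apply to all codes cannot help either, since nonlinear codes do achieve $K/2$.

In this paper we answer the question in the negative. We show that the DoF per user of interactive linear schemes tends to zero as the network grows, uniformly over all block lengths. The bound allows arbitrary feedback, cooperation and relaying, and it holds for reciprocal channels. It also shows that interaction cannot replace channel diversity: a sum DoF proportional to the number of nodes requires polynomially many independent bands. For a fixed block length, we find that the optimal sum DoF is of order $\sqrt K$.

The proof first turns a linear scheme into a closed loop with many solutions. A scheme that exists for generic channels also exists near any channel of our choice. We construct a channel near which every closed loop has few solutions, whatever the size of the matrices used by the nodes.

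{\bf Related Work:}
For linear schemes without interaction, Bresler and Tse~\cite{BT} determined the DoF of three users with $L$ channel realizations. Li and \"Ozg\"ur~\cite{LO} proved the bound $\frac K2(1-\frac{1}{20\sqrt L})$ for $K\ge4$ and any block length, and refined it for large $L$. Parameter counting for multi-antenna channels without symbol extension appears in~\cite{RLL,BCT}. Issa, Fong and Avestimehr~\cite{IFA} showed that linear relaying gives $4/3$ DoF in the real two-user two-hop network. None of these bounds allows general interaction.

We use several known tools. Closing a network into a loop is the device behind the guessing games of Riis~\cite{Riis}. Our main rank bound is a block version of matrix rigidity~\cite{Valiant}. Its proof uses a balancing step of Kempf--Ness type~\cite{KN}, the Ramanujan graphs of~\cite{MSS}, and a moment estimate modeled on asymptotic freeness~\cite{Voiculescu}. Uniform freeness statements for scalar matrices can be obtained by covering arguments~\cite{JK}. Here the matrix entries are themselves matrices of unbounded size, so we use a direct construction.

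\section{Model}
\label{sec:model}

There are $N$ full-duplex nodes with one antenna each, and $L$ frequency bands. Band $\ell$ has a constant channel matrix $H_\ell\in\C^{N\times N}$. The tuple $H=(H_1,\dots,H_L)$ is known to all nodes. It ranges over a vector space $\cH_N$, which consists either of all tuples or, in the \emph{reciprocal} case, of all tuples of symmetric matrices. Our results hold in both cases. The diagonal entries play no role, because a node can subtract its own signal. ``Almost all'' refers to Lebesgue measure on $\cH_N$ or, for real gains, on its real points.

A block consists of $n$ slots. Each slot is assigned to one band, and $n_\ell$ slots are assigned to band $\ell$. In a slot of band $\ell$, node $a$ receives $\sum_b H_\ell(a,b)x_b$ plus unit-variance noise, where $x_b$ is the symbol sent by node $b$. Let $x_a,y_a\in\C^n$ be the input and the noiseless output of node $a$ over the block. Stacking them, we write
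\begin{align*}
y=\bH x,\qquad \bH=\sum_{\ell}H_\ell\otimes I^{(\ell)},
\end{align*}
where $I^{(\ell)}$ is the $n\times n$ diagonal projection onto the slots of band $\ell$.

Node $a$ has a vector $s_{ba}\in\C^{k_{ba}}$ of symbols for each node $b\ne a$. Let $s_a=(s_{ba})_b$ be its outgoing symbols and $r_a=(s_{ab})_b$ its incoming symbols. A \emph{linear scheme} consists of matrices $V_a,F_a,U_a,U_a'$, which may depend on $H$ in any way. Node $a$ transmits
\begin{align}
\label{eq:encoder}
x_a=V_as_a+F_ay_a,
\end{align}
where $F_a$ is strictly lower triangular by causality. For all values of the symbols we require
\begin{align}
\label{eq:decoder}
r_a=U_ay_a+U_a's_a .
\end{align}
With noise present, each symbol is then received free of interference in noise of fixed variance, and so carries one DoF. The sum DoF of the scheme is $k/n$, where $k=\sum_{a,b}k_{ba}$. By~\eqref{eq:decoder}, a node decodes at most $n$ symbols, so $k\le Nn$.

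We denote by $d_n(H)$ the largest sum DoF over all linear schemes of block length $n$ and all traffic patterns $(k_{ba})$, and let $d(H)=\sup_n d_n(H)$. In the $K$-user interference channel (IC), $N=2K$ and each of $K$ sources has symbols only for its own destination. The reciprocal case with $L=1$ is the in-band model of~\cite{GKV}. Logarithms are natural.

\section{Main Results}
\label{sec:results}

\begin{theorem}[Achievability]
\label{thm:ach}
Let $K\ge2$. For almost all $H$, a linear scheme with two slots achieves a sum DoF of $\lfloor\sqrt K\rfloor/2$ in the $K$-user IC.
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:ach}.
\end{IEEEproof}

\begin{theorem}[Outer Bound]
\label{thm:outer}
For almost all $H$,
\begin{align}
\label{eq:fixed}
d_n(H)&\le 36\,n\sqrt N \qquad\text{for every } n,\\
\label{eq:main}
d(H)&\le C N\,\frac{\log(L\log N)}{\log N}\qquad\text{if } N\ge16,
\end{align}
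where $C$ is an absolute constant. One may take $C=16000$.
\end{theorem}
\begin{IEEEproof}
See Sections~\ref{sec:outer} and~\ref{sec:rigidity}.
\end{IEEEproof}

\begin{theorem}[Interference Channel]
\label{thm:IC}
For almost all constant $K$-user ICs with in-band interaction, the largest sum DoF of linear schemes is $O(K\log\log K/\log K)$. In particular, it is less than $K/2$ for all large $K$. For each fixed block length $n\ge2$, it is $\Theta(\sqrt K)$.
\end{theorem}
\begin{IEEEproof}
Apply Theorem~\ref{thm:outer} with $N=2K$ and $L=1$. For the lower bound, repeat the scheme of Theorem~\ref{thm:ach} $\lfloor n/2\rfloor$ times.
\end{IEEEproof}

{\bf Cost of Feedback:}
In the out-of-band model of~\cite{GKV}, the destinations reply to the sources over a backward IC, which is either independent of the forward IC or its transpose. Suppose that a linear scheme uses $n_{\sf f}$ forward slots and $n_{\sf b}$ backward slots. It is then also a scheme of length $n_{\sf f}+n_{\sf b}$ on $2K$ full-duplex nodes, in which one side transmits and the other side listens in each slot. The links within each side are never used. Hence~\eqref{eq:main} and Fubini's theorem give, for almost all channels,
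\begin{align*}
\frac{k}{n_{\sf f}}=\Big(1+\frac{n_{\sf b}}{n_{\sf f}}\Big)\,O\Big(\frac{K\log\log K}{\log K}\Big).
\end{align*}
Thus, even if backward slots are not charged, a fixed positive DoF per user requires $\Omega(\log K/\log\log K)$ backward slots for every forward slot.

\section{Proof of Achievability}
\label{sec:ach}

We apply the zero-forcing relaying of Rankov and Wittneben~\cite{RW}, with idle users acting as relays. Serve $m=\lfloor\sqrt K\rfloor$ users on band 1, with sources $a_1,\dots,a_m$ and destinations $b_1,\dots,b_m$. Since $2K-2m\ge m^2$, we can choose $m^2$ other nodes $c_{uv}$, $1\le u,v\le m$.

In the first slot, the $m$ sources send one symbol each. In the second slot, node $c_{uv}$ forwards its observation with gain $f_{uv}$. The gain from $a_j$ to $b_i$ in the second slot is
\begin{align*}
\sum_{u,v}H_1(b_i,c_{uv})\,f_{uv}\,H_1(c_{uv},a_j).
\end{align*}
This is a linear map from $(f_{uv})$ to $m\times m$ matrices. It is the identity map when $H_1(b_i,c_{uv})=\delta_{iu}$ and $H_1(c_{uv},a_j)=\delta_{vj}$, a choice that is compatible with reciprocity. Its determinant is therefore a nonzero polynomial on $\cH_N$. For almost all $H$, we can thus make the end-to-end matrix equal to $I_m$, which delivers $m$ symbols in two slots.

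\section{Proof of Outer Bound}
\label{sec:outer}

We begin with two reductions. Call a scheme \emph{simple} if $U_a'=0$ for all $a$. Given any scheme, split the nodes into two sets at random, keep the symbols that go from the first set to the second, and set all other symbols to zero. The nodes that still decode have no symbols of their own, so the result is simple. For some split, it retains at least $k/4$ symbols.

The \emph{type} of a simple scheme consists of $n$, the assignment of slots to bands, and $(k_{ba})$. Put $F=\diag(F_a)$, and write $V$ and $U$ for the combined precoder and decoder. Since $F\bH$ is nilpotent, the decoding condition
\begin{align}
\label{eq:valid}
U\bH(I-F\bH)^{-1}V=I_k
\end{align}
is polynomial in $H$ and $\theta=(V,F,U)$. By Chevalley's theorem, the set of channels that admit a given type is constructible. So it either lies in a proper algebraic subset of $\cH_N$, or contains a nonempty Zariski-open set. In the second case we call the type \emph{generic}.

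There are countably many types, and a proper algebraic subset is null both in $\cH_N$ and in its real points. Hence almost every $H$ admits only generic types. It suffices to prove that every generic type satisfies
\begin{align}
\label{eq:fixed2}
k/n&\le 7n\sqrt N+2,\\
\label{eq:main2}
k/n&\le 24N/p,
\end{align}
where $p\ge2$ is any integer such that
\begin{align}
\label{eq:pcond}
N\ge 2p\,(4\cdot10^4Lp^{16})^{2p+2}.
\end{align}

Indeed, \eqref{eq:fixed2} gives~\eqref{eq:fixed} after multiplication by four. For~\eqref{eq:main}, put $\lambda=\log(L\log N)\ge1$ and $p=\lfloor\log N/(82\lambda)\rfloor$. If $p\ge2$, the logarithm of the right side of~\eqref{eq:pcond} is at most $2\lambda+27(2p+2)\lambda\le82p\lambda$, so~\eqref{eq:pcond} holds. Then $d(H)\le96N/p\le 96\cdot164\,N\lambda/\log N$. If $p<2$, then~\eqref{eq:main} follows from $d(H)\le N$.

\subsection{Proof of~(\ref{eq:fixed2})}

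Define
\begin{align*}
f_\theta(H)=\det\big(I-(F+VU)\bH\big).
\end{align*}
This polynomial in $H$ is nonzero, since $f_\theta(0)=1$. If~\eqref{eq:valid} holds, the vectors $(I-F\bH)^{-1}Vs$, $s\in\C^k$, form a $k$-dimensional subspace of the kernel of $I-(F+VU)\bH$. So $f_\theta$ vanishes to order at least $k$ at $H$.

The parameter $\theta$ has at most $2kn+Nn^2\le c:=3Nn^2$ entries. For a generic type, the variety of pairs $(\theta,H)$ satisfying~\eqref{eq:valid} has dimension at least $\dim\cH_N$. Hence, for some $\theta$, condition~\eqref{eq:valid} holds on an irreducible variety $\mathcal X\subseteq\cH_N$ of codimension at most $c$.

Let $m\ge k$ be the least order of vanishing of $f_\theta$ on $\mathcal X$; we may assume $k\ge1$. Choose a smooth point $H\in\mathcal X$ at which the order is $m$. Let $\mathcal T$ be the tangent space there, and let $f_m$ be the degree-$m$ term of $f_\theta$ at $H$. All partial derivatives of $f_\theta$ of order $m-1$ vanish on $\mathcal X$, so their derivatives along $\mathcal T$ vanish at $H$. This means that $f_m$ is invariant under translation by $\mathcal T$.

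By Claim~\ref{claim:lowrank} below, there is thus a tuple $Z\in\cH_N$ with $f_m(Z)\ne0$ whose matrices all have rank at most $w=4\sqrt c+2$. The polynomial $t\mapsto f_\theta(H+tZ)$ vanishes to order exactly $m$ at $0$. Its degree is at most the rank of $\sum_\ell Z_\ell\otimes I^{(\ell)}$, which is at most $wn$. Therefore $k/n\le w\le7n\sqrt N+2$.

\begin{claim}
\label{claim:lowrank}
If $\mathcal T\subseteq\cH_N$ is a subspace of codimension at most $c$, where $c\ge1$, then every coset of $\mathcal T$ contains a tuple of matrices of rank at most $4\sqrt c+2$.
\end{claim}
\begin{IEEEproof}
Regard tuples as block-diagonal $LN\times LN$ matrices. Let $\mathcal Y\subseteq\cH_N$ be the annihilator of $\mathcal T$ under the pairing $\tr(Y^TZ)$, so that $\dim\mathcal Y\le c$. We choose at most $2\sqrt c+1$ vectors $v_i$ and $u_j$ in total such that $Yv_i=0$ and $u_j^TY=0$ for all $i,j$ force $Y\in\mathcal Y$ to be zero.

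Let $\mathcal Y'$ be the subspace satisfying the conditions chosen so far. Take $v$ maximizing $\rho=\dim\mathcal Y'v$, and impose $Yv=0$. This lowers the dimension by $\rho$, so $\rho>\sqrt c$ can occur at most $\sqrt c$ times. Consider the first step with $\rho\le\sqrt c$. Every $Y\in\mathcal Y'$ with $Yv=0$ has its range in $\mathcal Y'v$, by a standard observation on locally dependent operators (cf.~\cite{BS}): if $Yv'\notin\mathcal Y'v$, then $\dim\mathcal Y'(v+tv')>\rho$ for small $t\ne0$. We finish by choosing $\rho$ functionals $u_j^T$ that separate the points of $\mathcal Y'v$.

Now take all matrices $\sum_i\alpha_iv_i^T+\sum_ju_j\beta_j^T$ with arbitrary vectors $\alpha_i,\beta_j$. Keep their $L$ diagonal blocks, and symmetrize these in the reciprocal case. We obtain a subspace of $\cH_N$ in which every block has rank at most $4\sqrt c+2$. No nonzero element of $\mathcal Y$ annihilates this subspace, so together with $\mathcal T$ it spans $\cH_N$.
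\end{IEEEproof}

\subsection{Proof of~(\ref{eq:main2})}

Let $q\in\{9p^4,9p^4+1\}$ be odd, and put $\Delta=4Lq^4$. Let $N'$ be the least number of the form $q^22^i$ with $N'\ge N$. By~\eqref{eq:pcond}, we have $i\ge1$ and
\begin{align*}
2p\Delta^{2p+2}\le N'<2N.
\end{align*}

Suppose that the type is available on the nonempty Zariski-open set $\mathcal O\subseteq\cH_N$. Let $\mathcal O'\subseteq\cH_{N'}$ be the set of channels for which every ordered list of $N$ distinct nodes induces a channel in $\mathcal O$. This set is nonempty and Zariski-open, and hence dense in the Euclidean topology.

For $H\in\mathcal O'$, run a scheme of the given type once on each ordered list, with the other nodes silent. This gives a simple scheme on $N'$ nodes with length $n'$ and $k'$ symbols, where $k'/n'=k/n$. By symmetry, it carries the same number of symbols between every ordered pair of distinct nodes.

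We now let every node return what it receives. That is, we restrict to symbols with $s_{ba}=s_{ab}$ for all $a\ne b$, a subspace of dimension $k'/2$. On this subspace, $s_a=r_a=U_ay_a$, so~\eqref{eq:encoder} becomes
\begin{align*}
x_a=A_ay_a,\qquad A_a:=F_a+V_aU_a .
\end{align*}
Different symbols give different vectors $x$, since $x$ determines $y$ and $y$ determines the symbols. With $A=\diag(A_a)$, we conclude that
\begin{align*}
\dim\ker(I-A\bH)\ge k'/2 .
\end{align*}
The numbers of slots in the bands do not depend on $H\in\mathcal O'$. We may therefore take $H$ in the neighborhood given by Claim~\ref{claim:rigid} below. This yields $k'/2\le6N'n'/p$, and so $k/n\le24N/p$.

\begin{claim}
\label{claim:rigid}
Let $p\ge2$, let $q\ge9p^4$ be odd, and put $\Delta=4Lq^4$. Suppose that $N=q^22^i\ge2p\Delta^{2p+2}$ with $i\ge1$. For any $n_1,\dots,n_L$ with sum $n$, there is a tuple $H^0$ of symmetric matrices such that
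\begin{align*}
\dim\ker(I-A\bH)\le 6Nn/p
\end{align*}
for all tuples $H$ in a Euclidean neighborhood of $H^0$ and all $A=\diag(A_1,\dots,A_N)$ with $A_a\in\C^{n\times n}$.
\end{claim}
\begin{IEEEproof}
See Section~\ref{sec:rigidity}.
\end{IEEEproof}

\section{Closed Loops with Few Solutions}
\label{sec:rigidity}

In this section we prove Claim~\ref{claim:rigid}. We discard bands with $n_\ell=0$, and set
\begin{align*}
\delta=\frac{2}{\sqrt q}\le\frac{2}{3p^2},\qquad \eta=\frac1{50p^2}.
\end{align*}
We work on the space of pairs $(x,y)\in\C^{Nn}\oplus\C^{Nn}$. For an operator $X$ on it, let $\tau(X)=\tr X/(2Nn)$ and $\|X\|_2^2=\tau(X^*X)$. The operator and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$. A \emph{site} $s=(a,\ell)$ consists of the $2n_\ell$ coordinates of $x$ and $y$ that belong to node $a$ and band $\ell$.

The \emph{reflection} in a subspace is $2\Pi-I$, where $\Pi$ is the orthogonal projection onto it. Let $R=R(H)$ be the reflection in $\{y=\bH x\}$, and let $D$ be the reflection in $\{x=Ay\}$. Each kernel vector $x$ of $I-A\bH$ gives a vector $(x,\bH x)$ fixed by the unitary operator $RD$. We will choose $H^0$ so that the first $p-1$ moments of $RD$ are small. Its eigenvalues are then spread around the circle, and few of them can equal one.

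\subsection{A Test Channel}

{\bf Mixing:}
By~\cite[Theorem 5.5 and its proof]{MSS}, there is a simple $q$-regular bipartite graph with $q2^i$ vertices on each side whose biadjacency matrix has second singular value at most $2\sqrt{q-1}$. Identify its $N$ edges with the nodes of the network. For $j=1,2$, let $\Phi_j$ apply the unitary $q$-point Fourier transform to the edges at each vertex of side $j$. Put $\Phi=\Phi_2\Phi_1$.

Since the graph is simple, each entry of $\Phi$ is either zero or a single product of an entry of $\Phi_2$ and an entry of $\Phi_1$. Each row and each column has $q^2$ nonzero entries. With $J$ the all-ones matrix, we have
\begin{align}
\label{eq:mix}
\big\|[\,|\Phi_{ca}|^2\,]-J/N\big\|\le\delta,\qquad
\big\|[\,\Phi_{ca}^2\,]\big\|\le\delta .
\end{align}
For the first bound, $[\,|\Phi_{ca}|^2\,]$ is the product of the two projections that average over the edges at a vertex. Its nonzero singular values are those of the biadjacency matrix divided by $q$, and the top one belongs to the constant vector. For the second bound, the entrywise square of $\Phi_j$ is $q^{-1/2}$ times a unitary matrix, because $q$ is odd. So $\|[\,\Phi_{ca}^2\,]\|\le1/q$.

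Let $T_a$ be the support of column $a$ of $\Phi$. Each $T_a$ meets at most $q^4\le N/2$ of these sets. Since $N$ is even, Dirac's theorem gives a perfect matching of the nodes in which matched nodes have disjoint supports. Write it as an involution $\sigma$, with permutation matrix $S$, so that $T_a\cap T_{\sigma a}=\emptyset$. Define the unitary matrices
\begin{align*}
W=\frac1{\sqrt2}
\begin{pmatrix}\Phi&0\\0&\overline\Phi\end{pmatrix}
\begin{pmatrix}I&-S\\S&I\end{pmatrix},
\qquad \bW=W\otimes I_n .
\end{align*}

{\bf Matchings:}
Call sites $(a,\ell)$ and $(a',\ell')$ \emph{adjacent} if $T_a\cup T_{\sigma a}$ meets $T_{a'}\cup T_{\sigma a'}$. This relation is symmetric and reflexive, and each site is adjacent to at most $4q^4L=\Delta$ sites.

For each band, choose a perfect matching $M_\ell$ of the nodes, which we identify with its symmetric permutation matrix. The \emph{partner} of $(a,\ell)$ is $(M_\ell a,\ell)$. A \emph{step} moves from a site to an adjacent site other than itself, and then to the partner of that site. Let $\Omega_j(s)$ be the set of sites that can be reached from $s$ in exactly $j$ steps, with $\Omega_0(s)=\{s\}$. Call $s$ \emph{bad} if $s\in\Omega_j(s)$ for some $1\le j\le p$. We choose the matchings so that the fraction $\beta$ of all $2Nn$ coordinates that lie in bad sites satisfies
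\begin{align}
\label{eq:bad}
\beta\le 2\Delta^{2p+2}/N\le1/p .
\end{align}
Appendix~\ref{app:matching} shows that this is possible.

{\bf The channel:}
Fix $\omega\in\C$ with $|\omega|=1$ that is not a root of unity. Put $X_\ell=I-\omega SM_\ell$ and $Y_\ell=S+\omega M_\ell$. The matrix $X_\ell$ is invertible, because the eigenvalues of $SM_\ell$ are roots of unity. Define
\begin{align*}
H^0_\ell=\overline\Phi\,Y_\ell X_\ell^{-1}\,\overline\Phi^{\,T}.
\end{align*}
Since $X_\ell^TY_\ell=S-\omega^2M_\ell SM_\ell$ is symmetric, so is $H^0_\ell$. Moreover, $W$ maps the graph $\{(x,\omega M_\ell x)\}$ onto the graph of $H_\ell^0$. Hence
\begin{align}
\label{eq:R0}
R(H^0)=\bW G\bW^*,\quad
G=\sum_\ell\begin{pmatrix}0&\overline\omega M_\ell\\ \omega M_\ell&0\end{pmatrix}\otimes I^{(\ell)} .
\end{align}
The unitary operator $G$ carries each site to its partner. The neighborhood in Claim~\ref{claim:rigid} is the set of $H$ with $\|R(H)-R(H^0)\|<\eta$. It is open because $R(H)$ is continuous in $H$.

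\subsection{Balancing the Nodes}

The reflection $D$ is block diagonal over the nodes. Its block at node $a$ has four $n\times n$ parts $D_a^{xx},D_a^{xy},D_a^{yx},D_a^{yy}$, with
\begin{align*}
D_a^{xx}&=I-2(I+A_aA_a^*)^{-1},\\
D_a^{yy}&=2(I+A_a^*A_a)^{-1}-I.
\end{align*}
We write $D_{a,\ell}^{xx}$ for the $n_\ell\times n_\ell$ principal submatrix of $D_a^{xx}$ on band $\ell$, and similarly for the other parts.

Let $\mathcal G$ be the group of invertible $n\times n$ matrices that are block diagonal over the bands. For $g\in\mathcal G$, the matrix $I_N\otimes g$ commutes with $\bH$. Replacing every $A_a$ by $gA_ag^{-1}$ therefore preserves $\dim\ker(I-A\bH)$.

\begin{claim}
\label{claim:balance}
After such a replacement, we may assume that
\begin{align}
\label{eq:balance}
\Big\|\frac1N\sum_a\big(D_{a,\ell}^{xx}+D_{a,\ell}^{yy}\big)\Big\|\le\eta
\quad\text{for every }\ell .
\end{align}
\end{claim}
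\begin{IEEEproof}
With $A_a^g=gA_ag^{-1}$, define
\begin{align*}
\phi(g)&=\sum_a\log\det\big(I+(A_a^g)^*A_a^g\big)\ge0,\\
\pi(g)&=\|g\|_F^2+\|g^{-1}\|_F^2 .
\end{align*}
For $\epsilon>0$, the function $\phi+\epsilon\pi$ attains its minimum on $\mathcal G$ at some $g_\epsilon$. For every $g\in\mathcal G$, we have $\epsilon\pi(g_\epsilon)\le\phi(g)-\inf\phi+\epsilon\pi(g)$. Thus $\epsilon\pi(g_\epsilon)\to0$ as $\epsilon\to0$.

Let $Z$ be Hermitian and block diagonal over the bands, and differentiate along $e^{tZ}g$ at $t=0$. The derivative of $A_a^g$ is $ZA_a^g-A_a^gZ$. Writing $D$ for the reflection defined by the $A_a^g$, we obtain
\begin{align*}
\dot\phi&=\sum_a\tr\big[Z(D_a^{xx}+D_a^{yy})\big],\\
\dot\pi&=2\tr\big[Z\big(gg^*-(gg^*)^{-1}\big)\big].
\end{align*}
At $g_\epsilon$, we have $\dot\phi+\epsilon\dot\pi=0$ for every $Z$. So the left side of~\eqref{eq:balance} is at most $2\epsilon\pi(g_\epsilon)/N$, which is less than $\eta$ for small $\epsilon$.
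\end{IEEEproof}

\begin{remark}[Why Balancing Is Needed]
The subspaces $\{x_a=A_ay_a\}$ can approach one that leaves half of the slots unconstrained and sets the other half to zero. If all nodes do this in the same slots, the limiting loop has $Nn/2$ independent solutions for every channel. So a direct passage to the limit in $H$ gives no useful bound. Condition~\eqref{eq:balance} excludes such limits. $\Box$
\end{remark}

\subsection{Bounding the Moments}

Assume~\eqref{eq:balance}, and put $B=\bW^*D\bW$. This operator is unitary. The columns of $W$ indexed by node $a$ are supported on the nodes in $T_a\cup T_{\sigma a}$, so the block of $B$ between two non-adjacent sites is zero. Let $E$ be the part of $B$ that is block diagonal over the sites.

For $H$ in the chosen neighborhood and $\kappa=\dim\ker(I-A\bH)$, we get
\begin{align*}
\frac{\kappa}{2Nn}
&\overset{(a)}{\le}\Big\|\frac1p\sum_{j=0}^{p-1}(RD)^j\Big\|_2^2\\
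&\overset{(b)}{\le}\frac1p+\max_{1\le j<p}\big|\tau((RD)^j)\big|\\
&\overset{(c)}{\le}\frac1p+p\eta+\max_{1\le j<p}\big|\tau((GB)^j)\big|\\
&\overset{(d)}{\le}\frac1p+p\eta+p\|E\|_2+\beta\\
&\overset{(e)}{\le}\frac2p+p\eta+\sqrt2\,p(\delta+\eta)\;<\;\frac3p,
\end{align*}
where $(a)$ holds because the averaged operator fixes a subspace of dimension $\kappa$; $(b)$ follows by expanding the square, as $RD$ is unitary; $(c)$ follows from $\|R-R(H^0)\|<\eta$ and~\eqref{eq:R0}; $(d)$ follows from Claim~\ref{claim:walk} below; and $(e)$ follows from~\eqref{eq:bad} and Claim~\ref{claim:diag} below. This proves Claim~\ref{claim:rigid}.

\begin{claim}
\label{claim:walk}
For $1\le j\le p$, we have $|\tau((GB)^j)|\le j\|E\|_2+\beta$.
\end{claim}
\begin{IEEEproof}
For an operator $X$, let $\mathcal P_jX$ keep the blocks with column site $s$ and row site in $\Omega_j(s)$, and set all other blocks to zero. The map $\mathcal P_j$ is an orthogonal projection for $\|\cdot\|_2$. It commutes with left multiplication by $E$, since $E$ is block diagonal over the sites.

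Put $\xi_j=(GB)^j$ and $e_j=\|\xi_j-\mathcal P_j\xi_j\|_2$, so that $e_0=0$. We decompose
\begin{align*}
\xi_{j+1}={}&G(B-E)\mathcal P_j\xi_j+GE\,\mathcal P_j\xi_j\\
&+GB(\xi_j-\mathcal P_j\xi_j).
\end{align*}
The operator $G(B-E)$ makes one step, so the first term lies in the range of $\mathcal P_{j+1}$. The second term has norm
\begin{align*}
\|\mathcal P_j(E\xi_j)\|_2\le\|E\xi_j\|_2=\|E\|_2,
\end{align*}
because $\xi_j$ is unitary. The third term has norm $e_j$. Hence $e_{j+1}\le e_j+\|E\|_2$, and $e_j\le j\|E\|_2$.

At a site that is not bad, the diagonal block of $\mathcal P_j\xi_j$ is zero. By the Cauchy--Schwarz inequality, these sites together contribute at most $e_j$ to $|\tau(\xi_j)|$. The bad sites contribute at most $\beta$.
\end{IEEEproof}

\begin{claim}
\label{claim:diag}
$\|E\|_2\le\sqrt2\,(\delta+\eta)$.
\end{claim}
\begin{IEEEproof}
Fix a band $\ell$ and drop it from the subscripts. Let $\varphi_a$ be column $a$ of $\Phi$. The two columns of $W$ indexed by $a$ are
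\begin{align*}
\frac1{\sqrt2}\begin{pmatrix}\varphi_a\\ \overline{\varphi_{\sigma a}}\end{pmatrix}
\quad\text{and}\quad
\frac1{\sqrt2}\begin{pmatrix}-\varphi_{\sigma a}\\ \overline{\varphi_a}\end{pmatrix}.
\end{align*}
Since $\varphi_a$ and $\varphi_{\sigma a}$ have disjoint supports, the block of $E$ at $(a,\ell)$ has the parts
\begin{align*}
E_a^{xx}&=\tfrac12\sum_c\big(|\Phi_{ca}|^2D_c^{xx}+|\Phi_{c,\sigma a}|^2D_c^{yy}\big),\\
E_a^{yy}&=\tfrac12\sum_c\big(|\Phi_{c,\sigma a}|^2D_c^{xx}+|\Phi_{ca}|^2D_c^{yy}\big),\\
E_a^{xy}&=\tfrac12\sum_c\big(\overline{\Phi_{ca}}^{\,2}D_c^{xy}-\Phi_{c,\sigma a}^2D_c^{yx}\big),
\end{align*}
and $E_a^{yx}=(E_a^{xy})^*$.

Give a sequence $(X_a)$ of $n_\ell\times n_\ell$ matrices the norm $\big(\sum_a\|X_a\|_F^2/(Nn_\ell)\big)^{1/2}$. A scalar $N\times N$ matrix acts on such sequences with its usual operator norm. Each of the four sequences of parts of $D$ has norm at most one, because $D$ is unitary.

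By~\eqref{eq:mix}, the sequences $(E_a^{xy})$ and $(E_a^{yx})$ have norm at most $\delta$. Also by~\eqref{eq:mix}, each of $(E_a^{xx})$ and $(E_a^{yy})$ is within distance $\delta$ of the constant sequence $\frac1{2N}\sum_c(D_c^{xx}+D_c^{yy})$, whose norm is at most $\eta$ by~\eqref{eq:balance}. Summing over the four parts and the bands gives
\begin{align*}
\|E\|_2^2\le\frac1{2Nn}\sum_\ell4Nn_\ell(\delta+\eta)^2=2(\delta+\eta)^2 .
\end{align*}
\end{IEEEproof}

\section{Discussion}

\subsection{Relays and Channel Diversity}

Nodes without messages are allowed in our model. So for $L=1$, bound~\eqref{eq:main} shows that a linear scheme needs $\Omega(K\log K/\log\log K)$ nodes in total to deliver $K$ DoF. No fixed number of relays per user is enough. The same bound shows that $d(H)\ge\epsilon N$ requires $L\ge N^{\epsilon/C}/\log N$.

Treating real and imaginary parts separately~\cite{CJW} does not change these conclusions. Adjoin to every signal its complex conjugate. A real-linear scheme for $H$ then becomes a complex-linear scheme with the same sum DoF for the $2L$ bands $(H,\overline H)$. A nonzero polynomial in $(H,\overline H)$ vanishes only on a null set of $H$. Hence~\eqref{eq:main} holds for real-linear schemes with $2L$ in place of $L$.

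\subsection{What Remains Open}

For unbounded block length we have not determined the exact order. When $L=1$, it lies between $\sqrt N$ and $N\log\log N/\log N$. The logarithm in our bound is essentially the length of the shortest typical closed walk in the test channel. Our constants are also very large, so the bound does not locate the smallest $K$ at which $K/2$ becomes unattainable.

\section{Conclusion}

For almost every constant wireless network, we showed that linear schemes achieve a vanishing DoF per node as the network grows, however much interaction they use. The optimality of interactive alignment for three and four users therefore does not extend to large $K$. At any fixed block length of at least two, interaction raises the linear sum DoF from a constant to order $\sqrt K$, and no further. Two natural next steps are to close the gap for long blocks and to find how many bands suffice for a linear sum DoF of order $K$.

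\appendices

\section{Proof of~(\ref{eq:bad})}
\label{app:matching}

Choose the matchings $M_\ell$ independently and uniformly. It suffices to show that each site $s$ is bad with probability at most $2\Delta^{2p+2}/N$, since the same bound then holds for the expectation of $\beta$.

Let $\mathcal N(t)$ be the set of sites adjacent to $t$, which includes $t$. We explore from $s$. Initially, mark $\mathcal N(s)$ and place $\mathcal N(s)\setminus\{s\}$ in a queue at depth one. Repeatedly remove a site from the queue and reveal its partner $t$. If $\mathcal N(t)$ contains a marked site, declare failure and stop. Otherwise, mark $\mathcal N(t)$ and, if the current depth is less than $p$, add $\mathcal N(t)\setminus\{t\}$ to the queue at the next depth.

Until failure, each site taken from the queue still has an unrevealed partner. Indeed, it was unmarked just before it entered the queue, and once marked it cannot appear as a revealed partner without causing failure. If no failure occurs, every site in $\Omega_1(s)\cup\dots\cup\Omega_p(s)$ was unmarked when it was revealed. It therefore differs from $s$, and $s$ is not bad.

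There are at most $\sum_{j=1}^p(\Delta-1)^j<\Delta^p$ reveals, and at most $\Delta^{p+1}$ marked sites. So at most $\Delta^{p+2}$ values of $t$ cause failure at any one reveal. Given the past, $t$ is uniform over at least $N-2\Delta^p\ge N/2$ sites of its band. A union bound gives a failure probability of at most $2\Delta^{2p+2}/N$.

\end{document}
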